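\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,slashed,mathrsfs}
\numberwithin{equation}{section}
\allowdisplaybreaks[1]

\newtheorem{Def}{Definition}[section]
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Prp}[Def]{Proposition}
\newtheorem{Lemma}[Def]{Lemma}
\newtheorem{Corollary}[Def]{Corollary}

\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Sl}{\mathopen{\prec}}
\newcommand{\Sr}{\mathclose{\succ}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Dir}{\mathcal{D}}
\renewcommand{\H}{\mathscr{H}}
\newcommand{\scrM}{\mathscr{M}}
\newcommand{\scrR}{\mathscr{R}}
\newcommand{\scrN}{\mathscr{N}}
\newcommand{\Sig}{\mathscr{S}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\f}{\mathfrak{f}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}
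\DeclareMathOperator{\WF}{WF}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\scal}{scal}
\DeclareMathOperator{\re}{Re}

\title[The Hadamard Condition in Asymptotically Rindler Space-Times]
{The Fermionic Signature Operator and the Hadamard Condition in Asymptotically Rindler Space-Times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The fermionic signature operator is analyzed in two-dimensional asymptotically Rindler space-times, without symmetry or smallness assumptions. If the gradient of the conformal factor is $O(x^{-\alpha})$ with $\alpha>1$, the operator is shown to be essentially self-adjoint. The fermionic projector state is then Hadamard if and only if the curvature and its transversal derivatives oscillate slowly along both horizons. This decides a conjecture of Finster, Murro and R\"oken: it holds for perturbations of any size obeying symbol estimates of type $\varrho>1/2$, and it fails for arbitrarily small static perturbations of type $1/2$. In dimension three and higher, a smooth bifurcation surface always destroys the Hadamard property. In four-dimensional Rindler space-time, the state is Hadamard precisely at distances greater than $1/(2m)$ from the horizon.
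\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
A Dirac field in curved space-time has in general no preferred vacuum. The states accepted as physical are the \emph{Hadamard states}, which are characterized by the wave front set of their two-point function~\cite{radzikowski, SV}. Finster and Reintjes~\cite{finite, infinite} proposed a covariant way of selecting a state. They represent the space-time integral of the spin scalar product by an operator~$\Sig$ on the solution space, the \emph{fermionic signature operator}, and fill its negative spectral subspace. Whether the resulting \emph{fermionic projector (FP) state} is Hadamard depends on the global geometry. The answer is positive for suitable external potentials in Minkowski space~\cite{hadamard, planewave} and in the Schwarzschild and Reissner--Nordstr\"om geometries~\cite{schwarzschild, RN}. It is generically negative in ultrastatic slabs~\cite{FL}.

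Our starting point is the paper~\cite{FMR} by Finster, Murro and R\"oken. They prove that in two-dimensional Rindler space-time $\Sig$ is self-adjoint and proportional to the Rindler Hamiltonian, so that the FP state is the Fulling--Rindler vacuum. For static, asymptotically Rindler metrics they deduce from Treude's decay estimates~\cite{treude} that $\Sig$ is densely defined. Self-adjointness is not established for these metrics, and the Hadamard property for small perturbations is conjectured in~\cite[Section~12]{FMR}. In four dimensions they find new states, whose properties are left open. Subsequent work treats a modified construction~\cite{DM} and the role of symmetries~\cite{symm}, but to our knowledge these three questions have not been answered.

We consider metrics $\Omega(t,x)^2(dt^2-dx^2)$ on the wedge $|t|<x$ with $|\partial\Omega|\le C(1+x)^{-\alpha}$. For $\alpha>1$ we prove that $\Sig$ is essentially self-adjoint, express it through the time-dependent Rindler Hamiltonian and determine its absolutely continuous spectrum (Theorem~\ref{thmsa}). Our main result is a necessary and sufficient condition for the Hadamard property (Theorem~\ref{thmmain}). With $V$ the affine parameter along a horizon, the condition says that the curvature and its transversal derivatives contain only frequencies $o(V^{-1/2})$, up to rapidly decaying errors. It holds for all compactly supported perturbations and all perturbations obeying the usual symbol estimates, however large. On the other hand, for
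\beq \label{example}
\Omega = 1+\varepsilon\,\frac{\cos\big((1+x)^\gamma\big)}{(1+x)^{n}} \qquad (0<|\varepsilon|<1,\quad n>1,\quad 0<\gamma\le1)
\eeq
the FP state is Hadamard exactly when $\gamma<1/2$ (Corollary~\ref{corex}). Hence the conjecture is false in the class of metrics for which it was made.

The exponent $1/2$ has a simple origin. A wave of frequency $1/h$ leaves the wedge at $V\sim h^{-2}$, where its frequency along the horizon is only $h\sim V^{-1/2}$. Curvature oscillating at this rate mixes positive and negative frequencies. The missing spectral gap, named as the main difficulty in~\cite{FMR}, does no harm, because such waves can be decomposed into approximate eigenvectors of $\Sig$ with eigenvalues of size $1/h$.

Our condition remains sufficient, for every self-adjoint extension, if $\alpha>1/2$ or if the metric is static and $\alpha>0$. This covers all the decay rates in~\cite{FMR}. For $\alpha\le1$ we decide neither its necessity nor essential self-adjointness.

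In higher dimensions the situation is different. Near a smooth bifurcation surface, the FP state always violates the Hadamard condition (Theorem~\ref{thmnogo}). In four-dimensional Rindler space-time we locate the violation exactly (Theorem~\ref{thm4d}).

\section{Preliminaries}
Let $(\scrR,g)$ be a globally hyperbolic spin manifold of signature $(+,-,\dots,-)$, with spin scalar product $\Sl.|.\Sr$ and Dirac operator $\Dir=i\gamma^j\nabla_j$, and let $m>0$. We write $\H^\infty$ for the smooth, spatially compact solutions of $(\Dir-m)\psi=0$, and $\psi_0$ for their data on a Cauchy surface $\scrN=\{t=0\}$ with future normal $n$. The Hilbert space $\H$ is the completion of $\H^\infty$ with respect to $(\phi|\psi)=2\pi\int_\scrN\Sl\phi|\slashed n\psi\Sr$. Suppose that
\beq \label{L1}
\Sl\phi|\psi\Sr\in L^1(\scrR)\qquad\text{for all }\phi\in\H,\ \psi\in\H^\infty .
\eeq
By the closed graph and Banach--Steinhaus theorems, for data supported in a given compact set there are $C$ and $k$ with
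\beq \label{L1bound}
\int_\scrR\big|\Sl\phi|\psi\Sr\big|\le C\,\|\phi\|\,\|\psi_0\|_{C^k}.
\eeq
The fermionic signature operator is the symmetric operator on $\H^\infty$ given by $(\phi|\Sig\psi)=\int_\scrR\Sl\phi|\psi\Sr$.

Choose a self-adjoint extension, again denoted by $\Sig$, and a Borel function $W:\R\to[0,1]$. The operators $C^-=W(\Sig)$ and $C^+=1-C^-$ define a quasi-free state~\cite{araki}, which we call the \emph{$W$-state}. We say that $W$ is \emph{admissible} if $W(\lambda)$ and $1-W(-\lambda)$ decay rapidly as $\lambda\to+\infty$. Examples are the FP state, $W=\one_{(-\infty,0)}$, and the thermal states of~\cite{FMR}, $W(\lambda)=(1+e^{\beta\pi m\lambda})^{-1}$ with $\beta>0$.

The two-point functions are $\Lambda^\pm(f,f')=(k_mf|C^\pm k_mf')$, where $k_m$ is the causal fundamental solution. Let $N^\pm$ be the set of null covectors $\xi$ with $\pm\xi(\partial_t)<0$. The state is \emph{Hadamard} if $\WF'(\Lambda^\pm)\subset N^\pm\times N^\pm$. Following G\'erard, H\"afner and Wrochna~\cite{GHW}, we use the equivalent condition
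\beq \label{had}
\WF\big((C^\pm)^{1/2}\phi\big)\subset N^\pm\qquad\text{for all }\phi\in\H .
\eeq
Indeed, by uniform boundedness, \eqref{had} says that $\Lambda^\pm(e^{i\xi\cdot}f,e^{i\xi\cdot}f)$ decays rapidly in the directions outside $N^\pm$. This follows from the Hadamard condition, and implies it by the Schwarz inequality (pairs with one vanishing covector are excluded because $\Lambda^++\Lambda^-$ is the kernel of $k_m$). The state is Hadamard in an open set $U$ if the inclusions hold over $U$.

\begin{Lemma} \label{lemmatest}
Let $\Xi_h=e^{-i\varphi/h}A_h$ satisfy $(\Dir-m)\Xi_h=O(h^\infty)$ in a time strip around $\scrN$. Assume that $\nabla\varphi$ is null and future-directed, and that the $A_h$ are bounded in $C^\infty$ and supported in a fixed compact subset of $U$. Let $\psi_h\in\H^\infty$ have the same Cauchy data as $\Xi_h$. If the $W$-state is Hadamard in $U$, then $\|W(\Sig)^{1/2}\psi_h\|=O(h^\infty)$.
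\end{Lemma}
\begin{proof}
Let $\phi'=W(\Sig)^{1/2}\phi$. We compute $(\phi'|\psi_h)$ on the surfaces of constant $t$ and average with a test function in $t$. By the energy estimate, $\psi_h$ may be replaced by $\Xi_h$. This leaves the pairing of $\phi'$ with $e^{-i\varphi/h}F_h$, where $F_h$ is bounded in $C_0^\infty(U)$. It is $O(h^\infty)$ because $-d\varphi\in N^+$. Now apply uniform boundedness in $\phi$.
\end{proof}

Until Section~\ref{sechigher} we work in two dimensions.
\begin{Def} \label{defAR}
The wedge $\scrR=\{|t|<x\}$ with metric $\Omega^2(dt^2-dx^2)$ is \textbf{asymptotically Rindler of order} $\alpha>0$ if $\Omega\in C^\infty(\overline\scrR)$ is bounded together with all its derivatives, and
\[ \inf\Omega>0,\qquad |\partial_t\Omega|+|\partial_x\Omega|\le C\,(1+x)^{-\alpha}. \]
\end{Def}
\noindent The metrics in~\cite[Theorem~12.1]{FMR} correspond to $\Omega=1+A(x)$.

In the null coordinates $u=(x-t)/2$ and $v=(x+t)/2$, the wedge is the quadrant $u,v>0$, with future horizon $\{u=0\}$ and past horizon $\{v=0\}$. We multiply all wave functions by $\Omega^{1/2}$ and use the representation $\gamma^0=\sigma_1$, $\gamma^1=i\sigma_2$. By conformal covariance, the Dirac equation becomes the flat equation $(\Dir_0-\mu)\psi=0$ with variable mass $\mu=m\Omega$, that is
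\beq \label{dirac}
i\partial_v\psi_R=\mu\psi_L,\qquad -i\partial_u\psi_L=\mu\psi_R .
\eeq
Here $\Sl\phi|\psi\Sr=\overline{\phi_L}\psi_R+\overline{\phi_R}\psi_L$. For a solution $\phi$ and any smooth $\zeta$ we have Green's identity
\beq \label{green}
\Sl\phi\,|\,(\Dir_0-\mu)\zeta\Sr=i\partial_v(\overline{\phi_R}\zeta_R)-i\partial_u(\overline{\phi_L}\zeta_L).
\eeq
It is convenient to work with $\la.,.\ra=(.|.)/(4\pi)$, its norm, and $S=2\pi m\,\Sig$. Then
\[ \la\phi,\psi\ra=\int_\scrN\big(\overline{\phi_R}\psi_R\,du+\overline{\phi_L}\psi_L\,dv\big),\qquad
\la\phi,S\psi\ra=\int_\scrR\mu\,\Sl\phi|\psi\Sr\,du\,dv . \]

We shall use two anti-unitary involutions. \emph{Charge conjugation} $(\psi_L,\psi_R)\mapsto(-\overline{\psi_L},\overline{\psi_R})$ maps $S$ to $-S$ and exchanges $N^+$ with $N^-$. \emph{Time reversal} $(\psi_L,\psi_R)(u,v)\mapsto(\overline{\psi_R},\overline{\psi_L})(v,u)$ maps $S$ to the operator for $\Omega(-t,x)$, preserves $N^\pm$ and exchanges the horizons. For static metrics it commutes with $S$, so that self-adjoint extensions exist by von Neumann's theorem.

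\section{Decay in Null Directions and Traces on the Horizons}
Interpolation in the variable $u$ shows that for every $\alpha'<\alpha$ and $R\ge1$,
\beq \label{interp}
|\partial_u^j\mu|\le C_j\,(1+v)^{-\alpha'}\qquad\text{for } j\ge1,\ 0\le u\le R .
\eeq
For static metrics, decay in null directions is due to Treude~\cite{treude}. The following proof, modeled on Nash's argument for the heat equation~\cite{nash}, needs no symmetry.

\begin{Lemma} \label{lemmadecay}
There is $k_0$ such that every $\psi\in\H^\infty$ with data supported in $(0,2R)$ vanishes for $x\ge|t|+2R$ and satisfies
\[ |\psi(t,x)|\le C_R\,(1+|t|)^{-3}\,\|\psi_0\|_{C^{k_0}}\qquad\text{on }\overline\scrR . \]
For $t\ge0$ the same bound holds for $\partial_v\psi_L$. In particular, \eqref{L1} holds.
\end{Lemma}
\begin{proof}
By finite propagation speed, local estimates and time reversal, it suffices to consider the strip $0\le u\le R$, $v\ge R$. There $\psi$ vanishes near $u=R$. Put $f=\psi_R(.,v)$ and $Jf(u)=\int_u^Rf$. Then~\eqref{dirac} reads
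\beq \label{volterra}
\psi_L=-iJ\mu f,\qquad \partial_vf=-\mu J\mu f .
\eeq
Fix $0<\alpha'<\min(\alpha,1)$ and a large $k$, and normalize $\|\psi_0\|_{C^{2k}}=1$. All norms below refer to $[0,R]$.

We have $\re\la f,Jf\ra=\frac12|\int f|^2\ge0$, so $\|f\|$ does not increase. For $n\ge2$, the commutator $[\partial_u^n,\mu J\mu]f$ is a sum of terms $\mu^{(i)}J(\mu^{(j)}f^{(l)})$ with $i+j\ge1$ and $l\le n-1$. If $l=n-1$ we integrate by parts once. Then~\eqref{interp} gives $\partial_v\|f^{(n)}\|\le Cv^{-\alpha'}\|f\|_{H^{n-2}}$. By induction and the Poincar\'e inequality,
\[ \|f\|_{H^{2l}}\le C\,v^{l(1-\alpha')}\qquad(0\le l\le k). \]
Sobolev interpolation for $\psi_L$ yields
\[ \|f\|^{2k+1}\le C\|\psi_L\|_{H^1}^{2k+1}\le C\,\|\psi_L\|^{2k}\,\|f\|_{H^{2k}} . \]
Let $e(v)=\int_0^R(1+u)|f|^2du$. Since $\partial_v|\psi_R|^2=\partial_u|\psi_L|^2$, we obtain
\[ e'\le-\|\psi_L\|^2\le-c\,v^{\alpha'-1}\,e^{1+\frac1{2k}} . \]
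Hence $e\le Cv^{-2k\alpha'}$ and $\|f\|_\infty^2\le2\|f\|\|f'\|\le Cv^{1-k\alpha'}$. We choose $k\ge7/\alpha'$. The bounds for $\psi_L$ and $\partial_v\psi_L$ follow from~\eqref{volterra}. Finally, \eqref{L1} holds because the norm of $\phi(t,.)$ in $L^2((|t|,\infty))$ is at most $C\|\phi\|$.
\end{proof}

\begin{Lemma} \label{lemmatrace}
The traces $T_+\psi=\psi_L(0,.)$ and $T_-\psi=\psi_R(.,0)$ extend to unitary operators from $\H$ to $L^2(\R^+)$.
\end{Lemma}
\begin{proof}
They are isometric by~\eqref{green} and Lemma~\ref{lemmadecay}. Given $g\in C_0^\infty((0,R))$, we solve
\[ \partial_u\psi_L=i\mu\psi_R,\qquad \psi_R=i\int_v^R\mu\psi_L\,dv',\qquad\psi_L(0,.)=g \]
as a linear ODE in each of the spaces $C^k([0,R])$. Extended by zero, this is a smooth solution on $\overline\scrR$ with square integrable Cauchy data and $T_+\psi=g$. So $T_+$ is onto, and so is $T_-$ by time reversal.
\end{proof}
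\noindent We denote the generators of the dilations of the horizons by
\[ H_+=T_+^*\;i\big(v\partial_v+\tfrac12\big)\,T_+\quad\text{on }\H,\qquad H_-=-i\big(u\partial_u+\tfrac12\big)\quad\text{on }L^2(\R^+). \]

\section{Self-Adjointness and the Hamiltonian in Rindler Coordinates}
We set $(t,x)=e^y(\sinh\tau,\cosh\tau)$ and $\Psi=(\sqrt v\,\psi_L,\sqrt u\,\psi_R)$. On each line of constant $\tau$, the scalar product $\la.,.\ra$ becomes that of $L^2(\R,dy;\C^2)$, and~\eqref{dirac} becomes
\[ i\partial_\tau\Psi=H(\tau)\Psi,\qquad H(\tau)=i\sigma_3\partial_y+M\sigma_1,\qquad M=\mu e^y. \]
We identify $\psi$ with $\Psi(0)$ and write $\Psi(\tau)=U(\tau)\psi$. Let $\H^1$ be the space with norm $\|\Psi\|_1^2=\|\Psi\|^2+\|\partial_y\Psi\|^2+\|e^y\Psi\|^2$.

\begin{Thm} \label{thmsa}
Let $\alpha>1$ and $\delta=\min(\alpha-1,\frac12)$. Then $\Sig$ is essentially self-adjoint on $\H^\infty$. Its closure has domain $\H^1$ and is given by
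\beq \label{Sformula}
\Sig=\frac{H(0)}{\pi m}+\frac1{2\pi}\int_{-\infty}^\infty U(\tau)^*\,\big(\sgn(\tau)\,\partial_\tau\Omega-\partial_y\Omega\big)\,e^y\sigma_1\,U(\tau)\,d\tau .
\eeq
Its absolutely continuous spectrum is $\R$, with multiplicity one. Moreover, $H_+$ has domain $\H^1$, and
\beq \label{SHplus}
\|(S-2H_+)\psi\|\le C\,\|\psi\|_1^{1-\delta}\,\|\psi\|^\delta .
\eeq
\end{Thm}
\noindent For $\Omega=1$ we recover~\cite[Theorem~10.1]{FMR}, except that we find the opposite sign. The plus sign reflects that waves of positive frequency have positive spin scalar product.

\begin{proof}
Integrating the bound for $\partial\Omega$, first along $t=0$ and then along lines of constant $x$, we find a constant $\mu_\infty>0$ with
\beq \label{mudecay}
|\mu-\mu_\infty|+|\partial_\tau\mu|+|\partial_y\mu|\le C\min(1,x^{-\delta}),\qquad x^{-\delta}=e^{-\delta y}\cosh^{-\delta}\tau .
\eeq
As $H^2=-\partial_y^2+M^2+i\sigma_3\sigma_1\partial_yM$ and $|\partial_yM|\le CM$, the graph norm of $H(\tau)$ is equivalent to $\|.\|_1$, uniformly in $\tau$. By~\cite{chernoff}, $H(0)$ is essentially self-adjoint on $C_0^\infty$, and so its closure has domain $\H^1$. For $\psi\in\H^\infty$,
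\[ \big|\partial_\tau\|H\Psi\|\big|\le\|(\partial_\tau M)\Psi\|\le C\cosh^{-\delta}\tau\;\|\Psi\|_1 . \]
By Gronwall's lemma, $U(\tau)$ is uniformly bounded on $\H^1$. Hence for every real function $p$ with $|p|\le Cx^{-\delta}$, the operator $\mathcal V_p=\int U^*pe^y\sigma_1U\,d\tau$ is symmetric on $\H^1$, and H\"older's inequality gives
\beq \label{Vbound}
\|\mathcal V_p\psi\|\le C\,\|\psi\|_1^{1-\delta}\,\|\psi\|^\delta .
\eeq

Let $\phi,\psi\in\H^\infty$ and $P=i\partial_y$. The Dirac equation implies that
\beq \label{virial}
\partial_\tau\la\Phi,P\Psi\ra=\la\Phi,(\partial_yM)\sigma_1\Psi\ra,\qquad
\partial_\tau\la\Phi,H\Psi\ra=\la\Phi,(\partial_\tau M)\sigma_1\Psi\ra .
\eeq
By Lemma~\ref{lemmadecay} and dominated convergence, $\|\Psi_R(\tau)\|^2=\int|\psi_R(u,ue^{2\tau})|^2du$ tends to zero as $\tau\to\infty$, and the same holds for $\Phi_R$. Each term in $\la\Phi,(H-P)\Psi\ra$ is bounded by one of these norms times an $\H^1$-norm, so this expression tends to zero. Likewise, $\la\Phi,(H+P)\Psi\ra\to0$ as $\tau\to-\infty$. Integrating~\eqref{virial} over the two half lines and adding, we get
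\[ \int_{-\infty}^\infty\big\la\Phi,(\partial_yM-\sgn(\tau)\,\partial_\tau M)\,\sigma_1\Psi\big\ra\,d\tau=2\,\la\phi,H(0)\psi\ra . \]
Since $\partial_yM=M+e^y\partial_y\mu$ and $\la\phi,S\psi\ra=\int\la\Phi,M\sigma_1\Psi\ra\,d\tau$, this proves~\eqref{Sformula} on $\H^\infty$. In view of~\eqref{Vbound}, the Kato--Rellich theorem gives essential self-adjointness and the domain.

Next, along the line $u=ve^{-2\tau}$,
\[ \la\Phi_L,i\partial_y\Psi_L\ra=\int\overline{\phi_L}\;i\big(u\partial_u+v\partial_v+\tfrac12\big)\psi_L\,dv . \]
Dominated convergence therefore shows that $\la\Phi,H\Psi\ra\to\la\phi,H_+\psi\ra$ as $\tau\to\infty$. By~\eqref{virial}, $H_+=H(0)+\mathcal V_p$ on $\H^\infty$ with $p=\one_{\tau>0}\,\partial_\tau\mu$. The right side is essentially self-adjoint, so $H_+$ is its closure. This gives the domain of $H_+$ and~\eqref{SHplus}.

Finally, let $H_0$ be the Hamiltonian for the constant mass $\mu_\infty$. By the last step it is unitarily equivalent to $i(v\partial_v+\frac12)$, which has simple Lebesgue spectrum $\R$. The inequality
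\[ |\Psi(y)|^2\le2\,\|\partial_y\Psi\|\,\|\Psi\|_{L^2((y,\infty))}\le2\min(1,e^{-y})\,\|\Psi\|_1^2 \]
shows that multiplication by $G=e^{(1-\delta)y/2}$ is a Hilbert--Schmidt operator from $\H^1$ to $L^2$. By~\eqref{Sformula} and~\eqref{mudecay}, the form $S-2H_0$ is an integral of $(GU(\tau))^*B(\tau)\,GU(\tau)$ against a finite measure, with $B(\tau)$ uniformly bounded. Thus $(S-i)^{-1}-(2H_0-i)^{-1}$ is of trace class. By the Kuroda--Birman theorem~\cite[Theorem~XI.9]{RS}, the absolutely continuous parts of $S$ and $2H_0$ are unitarily equivalent.
\end{proof}

\section{High-Frequency Solutions near the Horizon}
In this section and the next two we assume that
\beq \label{standing}
\alpha>\tfrac12\qquad\text{or}\qquad\Omega\text{ is independent of }t .
\eeq
For a small parameter $h>0$ we put
\[ \nu(v)=\mu(0,v),\qquad V=\int_0^v\nu^2,\qquad w=h^2V,\qquad\kappa=\frac\mu\nu,\qquad\omega=ih\partial_w . \]
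The metric equals $-4m^{-2}\kappa^2du\,dV$, and $\kappa=1$ on the future horizon. So $V$ is an affine parameter there. In the variable $w$, the trace is the unitary operator $T\psi=\psi_L(0,.)/(h\nu)$ onto $L^2(\R^+,dw)$. We look for solutions of the form
\beq \label{ansatz}
\Xi_\eta=e^{\frac ih\left(\frac u\eta-\eta w\right)}\begin{pmatrix}h\nu\eta\,b\\ a\end{pmatrix}.
\eeq
It will be useful to treat at the same time the deformed coefficient $\kappa_\theta(u,w)=\kappa(\theta u,w)$.

\begin{Lemma} \label{lemmaWKB}
There is $\epsilon\in(0,1]$, equal to one if $\alpha>1$, with the following property. Let $\chi\in C_0^\infty(\R^+)$, and let $\eta,\theta>0$ and $v_0\ge0$ vary in compact sets. Put $w_0=h^2V(v_0)$ and $a_0=\chi(u+\eta^2(w-w_0))$. Then there are smooth functions $a,b$ on $\{u\ge0,\,w\ge w_0\}$, supported in $\supp a_0$, such that $a=\chi$ at $w=w_0$ and
\begin{gather}
(\eta+\omega)\,a=\eta\kappa_\theta b+O(h^\infty),\qquad(1-ih\eta\partial_u)\,b=\kappa_\theta a+O(h^\infty), \label{ampl}\\
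a=a_0+O(h^\epsilon),\qquad b=\kappa_\theta a+O(h). \label{ampl2}
\end{gather}
These estimates are uniform and can be differentiated in $u$, $\eta$ and $\theta$. For bounded $v$, all derivatives of $a$ and $b$ in $(u,v)$ are bounded uniformly in $h$.
\end{Lemma}
\begin{proof}
Only bounded values of $u$ and $w$ occur. We abbreviate $\kappa_\theta$ by $\kappa$ and define
\[ \Theta=\frac\eta h\int_{w_0}^w(\kappa^2-1)\,dw'=\eta h\int_{v_0}^v\big(\mu(\theta u,v')^2-\mu(0,v')^2\big)\,dv' . \]
Together with all derivatives in $u,\eta,\theta$, we have
\[ \Theta=O(h^\epsilon),\qquad\int\sup_u|\kappa-1|\,dw=O(h^\epsilon). \]
For $\alpha>\frac12$ this follows from~\eqref{interp} and $v=O(h^{-2})$. One can take $\epsilon=2\alpha'-1$ with $\frac12<\alpha'<\alpha$ if $\alpha\le1$, and $\epsilon=1$ if $\alpha>1$. In the static case the second estimate still follows from~\eqref{interp}, whereas the last integral in $\Theta$ equals $\big(\int_v^{v+\theta u}-\int_{v_0}^{v_0+\theta u}\big)\mu^2dx$ and is bounded.

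With $(a,b)=e^{-i\Theta}(\tilde a,\tilde b)$ and $\nabla=\partial_u-i(\partial_u\Theta)$, the equations become
\[ ih\partial_w\tilde a=\eta\kappa\,(\tilde b-\kappa\tilde a),\qquad(1-ih\eta\nabla)\,\tilde b=\kappa\tilde a . \]
The second is solved by $\tilde b\sim\sum_{k\ge0}(ih\eta\nabla)^k\kappa\tilde a$. The first then takes the form $(\partial_w-\eta^2\partial_u)\tilde a\sim\sum_{k\ge1}\mathcal E_k\tilde a$, where
\[ \mathcal E_1=\eta^2(\kappa\nabla\kappa-\partial_u)+ih\eta^3\kappa\nabla^2\kappa,\qquad
\mathcal E_k=(ih)^k\eta^{k+2}\kappa\nabla^{k+1}\kappa\quad(k\ge2). \]
These are differential operators in $u$. Their coefficients are $O(h^{k\epsilon})$ in $L^1_wL^\infty_u$ and $O(h^{(k-1)\epsilon})$ pointwise, again with all derivatives in $u,\eta,\theta$. Starting from $\tilde a_0=a_0$, we solve
\beq \label{transport}
(\partial_w-\eta^2\partial_u)\,\tilde a_n=\sum_{k=1}^n\mathcal E_k\,\tilde a_{n-k},\qquad\tilde a_n|_{w=w_0}=0
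\eeq
by integrating along the lines $u+\eta^2w=\text{const}$. Followed backwards, these lines stay in $u\ge0$. By induction, $\tilde a_n$ is supported in $\supp a_0$ and is $O(h^{n\epsilon})$, and $\partial_w\tilde a_n=O(h^{(n-1)\epsilon})$. For bounded $v$, all derivatives of $\kappa$ and $\Theta$ in $(u,v)$ are bounded, so~\eqref{transport} and $\partial_v=h^2\nu^2\partial_w$ give $\partial_u^j\partial_v^l\tilde a_n=O(h^{(n-1)\epsilon})$ for $n\ge1$. It remains to sum both series with Borel's lemma.
\end{proof}

By~\eqref{ampl}, the wave function~\eqref{ansatz} solves the Dirac equation with mass $\mu(\theta u,v)$ up to $O(h^\infty)$. From now on $\theta=1$, and a dot denotes $\partial_\theta$ at $\theta=1$. Unless stated otherwise, $v_0=0$. When $a_0$, $b$ or $\dot b$ appears as a function of $w$ alone, it is evaluated at $u=0$. The symbol $\equiv$ means equality up to $O(h^\infty)$ in norm.

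\begin{Prp} \label{prpS}
Let $f_\eta=e^{iu/(\eta h)}\chi(u)$, and let $\psi_\eta\in\H^\infty$ have the same Cauchy data as $\Xi_\eta$. Then, locally uniformly in $\eta$,
\begin{gather}
\psi_\eta\equiv T_-^*f_\eta\equiv\eta\,T^*\big(e^{-i\eta w/h}\,b\big), \label{psieta}\\
S\psi_\eta\equiv2\,T_-^*H_-f_\eta-2i\eta\,T^*\big(e^{-i\eta w/h}\,\dot b\big). \label{Spsieta}
\end{gather}
\end{Prp}
\begin{proof}
Let $\phi\in\H^\infty$ with $\|\phi\|=1$. On the support of $\Xi_\eta$ we have $u=O(1)$ and $v=O(h^{-2})$, so errors of order $O(h^\infty)$ remain so after integration against $\phi$. Integrating~\eqref{green} with $\zeta=\Xi_\eta$ over $t<0$ and over $t>0$ gives~\eqref{psieta}.

Next we show that
\beq \label{replace}
\la\phi,S\psi_\eta\ra=\int_\scrR\mu\,\Sl\phi|\Xi_\eta\Sr\,du\,dv+O(h^\infty).
\eeq
Fix $L>2$. By the energy estimate, the contribution of $\psi_\eta-\Xi_\eta$ from $|t|\le h^{-L}$ is $O(h^\infty)$. For $|t|>h^{-L}$ we have $\Xi_\eta=0$, and by Lemma~\ref{lemmadecay} the contribution of $\psi_\eta$ is $O(h^{2L-k_0})$. As $L$ is arbitrary, \eqref{replace} follows.

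Define $Y\psi=\big(u\partial_u\psi_L,\,(u\partial_u+\frac12)\psi_R\big)$. Differentiating the Dirac equation, we find that up to $O(h^\infty)$,
\[ (\Dir_0-\mu)\,Y\Xi_\eta=\Big(\frac\mu2+u\,\partial_u\mu\Big)\Xi_\eta,\qquad(\Dir_0-\mu)\,\dot\Xi_\eta=(u\,\partial_u\mu)\,\Xi_\eta . \]
Hence $\zeta=2Y\Xi_\eta-2\dot\Xi_\eta$ satisfies $(\Dir_0-\mu)\zeta=\mu\Xi_\eta+O(h^\infty)$. By~\eqref{green}, the integral in~\eqref{replace} equals $i\la T\phi,T\zeta\ra-i\la T_-\phi,T_-\zeta\ra+O(h^\infty)$. The traces are $T\zeta=-2\eta e^{-i\eta w/h}\dot b$ and $T_-\zeta=2(u\partial_u+\frac12)f_\eta$, which proves~\eqref{Spsieta}.
\end{proof}

\section{Slow Oscillations along the Horizon}
For $c>0$ let $\Pi_c$ be the spectral projection of $\omega$ in $L^2(\R,dw)$ onto $\{|\omega|\ge c\}$.

\begin{Def} \label{defslow}
A family of functions $f_h(w)$ on $\R^+$ is \textbf{$s$-slow} if $\|\Pi_c(\chi f_h)\|=O(h^s)$ for all $c>0$ and $\chi\in C_0^\infty(\R^+)$. A function $f(V)$ which is bounded with all its derivatives \textbf{oscillates slowly} if $f_h(w)=f(w/h^2)$ is $s$-slow for every $s$. Equivalently, for all $c$ and $\chi$,
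\[ \int_{|\xi|\ge c/\sqrt\lambda}\bigg|\int_0^\infty e^{i\xi V}\chi(V/\lambda)\,f(V)\,dV\bigg|^2d\xi=O(\lambda^{-\infty})\qquad\text{as }\lambda\to\infty . \]
The \textbf{future horizon is slow} if $\partial_u^j\scal|_{u=0}$ oscillates slowly for every $j\ge0$, where $\scal$ is the scalar curvature. For the past horizon, one exchanges $u$ and $v$.
\end{Def}

We note two elementary facts. First, suppose that $f_h$ is $s$-slow and uniformly $O(h^p)$, and that $g_h$ is $r$-slow and uniformly $O(h^q)$. Then
\beq \label{product}
f_hg_h\quad\text{is $\min(s+q,\,r+p)$-slow.}
\eeq
To see this, localize both factors and write $f=f_1+f_2$ with $f_1=F(\omega)f$, where $F\in C_0^\infty((-\frac c2,\frac c2))$ equals one near zero. Split $g$ in the same way. Then $\|f_1\|_\infty\le C\|f\|_\infty$ and $\Pi_c(fg)=\Pi_c(f_2g+f_1g_2)$. Second, if $f$ is bounded with all its derivatives, then $\omega^l(\chi f_h)=O(h^{-l})$ for every $l$, and therefore
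\beq \label{UV}
\one_{|\omega|\ge h^{-2}}\;\omega^l(\chi f_h)\equiv0\qquad(l\ge0).
\eeq

We put $\kappa_j=\partial_u^j\kappa|_{u=0}$ and $K_j=h^j\kappa_j$ for $j\ge1$. Thus $K_j$ is real and $O(h^j)$.
\begin{Lemma} \label{lemmacurv}
The slowly oscillating functions form an algebra. A function $f$ which is bounded with all its derivatives oscillates slowly if and only if $f'$ does. The future horizon is slow if and only if all the $\kappa_j$ oscillate slowly.
\end{Lemma}
\begin{proof}
The first claim follows from~\eqref{product}. For the second, we use the identity $\omega(\chi f_h)=ih^{-1}\chi\,(f')_h+ih\chi'f_h$. Together with~\eqref{UV}, it shows that $f'$ oscillates slowly if $f$ does. Conversely, if $f'$ oscillates slowly and $f_h$ is $s$-slow, it shows that $f_h$ is $(s+1)$-slow.

The functions $l_j=\partial_u^j\log\kappa|_{u=0}$ are polynomials in the $\kappa_i$, and vice versa. Up to a nonzero constant, $\scal=\kappa^{-2}\partial_u\partial_V\log\kappa$. Up to this constant, $\partial_u^j\scal|_{u=0}$ is thus $l_{j+1}'$ plus a polynomial in $l_i$ and $l_i'$ with $i\le j$. The last claim follows by induction.
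\end{proof}

\begin{Lemma} \label{lemmajets}
Suppose that all $K_j$ are $s$-slow. Then $b$ and $\dot b$ are $s$-slow at $u=0$, locally uniformly in $\eta$ and $v_0$. Moreover, for every integer $N\ge s$,
\beq \label{bdot}
\Pi_c\,\dot b=\Big(1+\frac{2\eta}\omega\Big)\sum_{j=1}^Nj\,z^j\,\Pi_c(K_ja_0)+O(h^{s+\epsilon}),\qquad z=i\eta\Big(1+\frac\eta\omega\Big).
\eeq
\end{Lemma}
\begin{proof}
Write $[p]_j=(h\partial_u)^jp|_{u=0}$ and $\kappa'=\kappa_\theta-1$. The functions $[a]_j,[b]_j,[\dot a]_j,[\dot b]_j$ are $O(h^j)$ and are supported in a fixed compact subset of $\R^+$. We solve the second equation in~\eqref{ampl} for $a$ and insert it into the first. This gives
\begin{align}
[a]_j&\equiv[b]_j-i\eta\,[b]_{j+1}-[\kappa'a]_j, \label{rec1}\\
\Pi_c[b]_j&\equiv z\,\Pi_c[b]_{j+1}+\Big(1+\frac\eta\omega\Big)\Pi_c[\kappa'a]_j+\frac\eta\omega\,\Pi_c[\kappa'b]_j, \label{rec2}
\end{align}
where
\[ [\kappa'p]_j=\sum_{l=1}^j\binom jl\,\theta^lK_l\,[p]_{j-l}. \]
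The multipliers in~\eqref{rec2} are bounded on the range of $\Pi_c$.

Assume that all $[a]_j$ and $[b]_j$ are $r$-slow, which is true for $r=0$. By~\eqref{product}, the terms containing $\kappa'$ are $\min(s,r+1)$-slow. Iterating~\eqref{rec2} $N$ times and using $[b]_{j+N}=O(h^N)$, we see that $[b]_j$ is $\min(s,r+1)$-slow. By~\eqref{rec1}, so is $[a]_j$. After finitely many steps, all these functions are $s$-slow. The same argument, applied to the $\theta$-derivatives of~\eqref{rec1} and~\eqref{rec2}, shows that $[\dot a]_j$ and $[\dot b]_j$ are $s$-slow.

Let $p$ be $a$ or $b$. By~\eqref{ampl2}, the functions $[p]_0-a_0$, $[p]_i$ with $i\ge1$ and $[\dot p]_i$ with $i\ge0$ are $O(h^\epsilon)$. Since they are $s$-slow, their products with the $K_l$ are $(s+\epsilon)$-slow. Therefore
\[ \Pi_c\,\partial_\theta[\kappa'p]_j=j\,\Pi_c(K_ja_0)+O(h^{s+\epsilon})\qquad(j\ge1), \]
while $[\kappa'p]_0=0$. Iterating the $\theta$-derivative of~\eqref{rec2} from $j=0$ to $j=N$ gives~\eqref{bdot}.
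\end{proof}

\begin{Def}
A bounded family $f_h$ in $L^2(\R,du)$ is a \textbf{past packet} if $f\equiv\one_I(u)f\equiv\one_I(-ih\partial_u)f$ for some compact interval $I\subset\R^+$. A \textbf{future packet} is defined in the same way with $w$ and $\omega$.
\end{Def}
\noindent The operators $T_-^*$ and $T^*$ act on packets by restriction to $\R^+$. No regularity in $h$ is required. Hence an estimate valid for all packets is automatically uniform in parameters from compact sets, since we may choose the worst parameter for each $h$.

For a bounded family $\cc$ in $L^2(I)$ we put
\[ \mathcal F\cc=\int_Ie^{\frac{iu}{\eta h}}\,\frac{\cc(\eta)\,d\eta}{\eta\sqrt{2\pi h}},\qquad
\Op(p)\,\cc=\int_Ie^{-\frac{i\eta w}h}\,p(w,\eta)\,\frac{\cc(\eta)\,d\eta}{\sqrt{2\pi h}} . \]
Both $\mathcal F$ and $\Op(1)$ are isometric. Up to $O(h^\infty)$, the past packets are the families $f=\chi\mathcal F\cc$. For such $f$, superposing the solutions of Proposition~\ref{prpS} gives $\psi\in\H^\infty$ with
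\beq \label{super}
\psi\equiv T_-^*f\equiv T^*\Op(b)\,\cc,\qquad S\psi\equiv2\,T_-^*H_-f-2i\,T^*\Op(\dot b)\,\cc .
\eeq

\begin{Lemma} \label{lemmacompare}
Suppose that all $K_j$ are $s$-slow.
\begin{itemize}
\item[(i)] If $p=b-a_0$ or $p=\dot b$, then $\Op(p)\cc=h^\epsilon g+O(h^{s-1/2})$ with a future packet $g$.
\item[(ii)] For every future packet $g$ there is a past packet $f$ with $T^*g=T_-^*f+O(h^{s-1/2})$.
\end{itemize}
\end{Lemma}
\begin{proof}
Let $F\in C_0^\infty(\R^+)$ equal one near $I$. The function $\Op(p)\cc$ is obtained from $\Op(1)\cc$ by applying the kernel
\beq \label{kernel}
\frac1{2\pi h}\int e^{-i\eta(w-w')/h}\,p(w,\eta)\,F(\eta)\,d\eta .
\eeq
In case~(i), integration by parts bounds this kernel by $C_lh^{\epsilon-1}(1+|w-w'|/h)^{-l}$, so $\Op(p)\cc=O(h^\epsilon)$ by Schur's test. This function is supported in a fixed compact subset of $\R^+$. By Lemma~\ref{lemmajets} and Minkowski's inequality, $(1-F(\omega))\Op(p)\cc=O(h^{s-1/2})$. So we can take $g=h^{-\epsilon}F(\omega)\Op(p)\cc$.

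For~(ii), write $g\equiv\Op(1)\cc$. Choose $\chi$ such that $a_0=\chi(\eta^2w)$ equals one for $w$ near $I$ and $\eta\in\supp F$. The rapid decay of~\eqref{kernel} off the diagonal shows that $\Op(1-a_0)\cc\equiv0$. Thus $g\equiv\Op(b)\cc-\Op(b-a_0)\cc$. By~\eqref{super} and~(i),
\[ T^*g=T_-^*(\chi\mathcal F\cc)+h^\epsilon\,T^*g'+O(h^{s-1/2}) \]
with a new future packet $g'$. Repeating this step finitely many times proves~(ii).
\end{proof}

\section{The Hadamard Property of the FP State and of Thermal States}
\begin{Thm} \label{thmmain}
Let $\scrR$ be asymptotically Rindler of order $\alpha$, and let $W$ be admissible.
\begin{itemize}
\item[(i)] If $\alpha>1$, the $W$-state is Hadamard if and only if both horizons are slow.
\item[(ii)] If~\eqref{standing} holds and both horizons are slow, the $W$-state is Hadamard for every self-adjoint extension of $\Sig$.
\end{itemize}
\end{Thm}

\begin{proof}[Proof of sufficiency]
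By Lemma~\ref{lemmacurv}, the $K_j$ are $s$-slow for every $s$. Fix a self-adjoint extension of $S$, and let $E$ be its spectral projection for $(-\infty,h^{-1/2}]$. We claim that for every $r$,
\beq \label{claim}
ET_-^*f=O(h^r)\qquad\text{for all past packets }f .
\eeq
This is trivial for $r=0$. We assume it for some $r$ and prove it for $r+\frac12$.

Consider first $f=u^{i\lambda/h}\chi_0(u)$, where $\chi_0\in C_0^\infty(\R^+)$ and $\lambda$ lies in a compact subset of $\R^+$. By non-stationary phase, $f$ is of the form $\chi\mathcal F\cc$ up to $O(h^\infty)$ in the Sobolev space $H^1$. Moreover, $(H_--\lambda/h)f=u^{i\lambda/h}H_-\chi_0$ is a past packet. So~\eqref{super} and Lemma~\ref{lemmacompare} give $\psi\in\H^\infty$ and a past packet $f'$ with
\[ \psi\equiv T_-^*f,\qquad\Big(S-\frac{2\lambda}h\Big)\psi=T_-^*f'+O(h^r). \]
On the range of $E$ we have $|S-2\lambda/h|\ge\lambda/h$ for small $h$. Hence $ET_-^*f=O(h^{r+1})$, uniformly in $\lambda$. For a general past packet, Fourier transformation in $\log u$ and non-stationary phase give
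\[ f\equiv\chi_0(u)\int_{I'}u^{i\lambda/h}\,\frac{\cc'(\lambda)\,d\lambda}{\sqrt{2\pi h}} \]
with a compact $I'\subset\R^+$ and $\cc'$ bounded in $L^2(I')$. Thus $ET_-^*f=O(h^{r+1/2})$, and~\eqref{claim} is proved.

By Lemma~\ref{lemmacompare}~(ii) and the admissibility of $W$, it follows that $W(\Sig)^{1/2}T^*g\equiv0$ for every future packet $g$. Let $\phi$ be in the range of $W(\Sig)^{1/2}$. We apply Lemma~\ref{lemmaWKB} with $\eta=1$ and arbitrary $v_0$, and integrate~\eqref{green} over $\{v\ge v_0\}$. The resulting identity extends to $\H$ by continuity and reads
\[ e^{-iw_0/h}\int\overline{\phi_R(u,v_0)}\,\chi(u)\,e^{iu/h}\,du=\big\la\phi,T^*(e^{-iw/h}b)\big\ra+O(h^\infty). \]
By Lemma~\ref{lemmajets}, $e^{-iw/h}b$ is a future packet. So the right side is $O(h^\infty)$, locally uniformly in $v_0$. Consequently, for $\chi,\chi_1\in C_0^\infty(\R^+)$ the Fourier transform of $\chi(u)\chi_1(v)\phi_R$ decays rapidly as $\xi_u\to+\infty$, uniformly in $\xi_v$. Since $\phi_L=i\mu^{-1}\partial_v\phi_R$, the set $\WF(\phi)$ contains no covector with $\xi_u>0$. By time reversal, it contains none with $\xi_v<0$. As $\phi$ is a solution, we conclude that $\WF(\phi)\subset N^-$.

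Charge conjugation turns $-S$ into another self-adjoint extension, and $1-W(-\lambda)$ is again admissible. This gives the other half of~\eqref{had}.
\end{proof}

For the converse we need to know that waves of large negative frequency on the horizon lie almost in the negative spectral subspace of $S$.

\begin{Lemma} \label{lemmaneg}
Let $\alpha>1$, let $\delta$ be as in Theorem~\ref{thmsa}, and let $E=\one_{(-\infty,-\Lambda]}(S)$ for a fixed $\Lambda\ge0$. For real $\chi_1\in C_0^\infty(\R^+)$ and $F\in C_0^\infty(\R^-)$ put $Q=\chi_1(w)F(\omega/L)$. Then, uniformly for $L\ge L_0>0$,
\[ \|ST^*Q\|=O(L/h),\qquad\|(1-E)\,T^*Q\|=O(h^\delta). \]
\end{Lemma}
\begin{proof}
Put $\hbar=h/L$. We have $TH_+T^*=i(\ell\partial_w+\frac12\ell')$ with $\ell=h^2v\nu^2$. By~\eqref{mudecay}, $\ell=w+O(h^{2\delta})$ and $\ell'=O(1)$ on $\supp\chi_1$. Choose smooth positive functions $g_1,g_2$, constant outside a compact set, with $g_1(w)^2=2w$ on $\supp\chi_1$ and $g_2(\xi)=-\xi$ on $\supp F$. The bounded operator $G=-g_1(w)\,g_2(\omega/L)\,g_1(w)$ satisfies $G\le-c_0<0$. Commutators of these functions of $w$ with these functions of $\omega/L$ are $O(\hbar)$, so
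\[ 2\hbar\,H_+T^*Q=T^*QG+O(h^{2\delta}). \]
In particular, $T^*Q$ has norm $O(1/\hbar)$ as an operator into $\H^1$, which gives the first estimate. By~\eqref{SHplus}, $X=(1-E)T^*Q$ satisfies $Z:=\hbar SX-XG=O(h^\delta)$. On the range of $1-E$ we have $\hbar S\ge-c_0/2$ for small $h$. The classical solution formula for this Sylvester equation (see~\cite{BR}),
\[ X=\int_0^\infty e^{-\tau\hbar S}\,Z\,e^{\tau G}\,d\tau , \]
which follows by differentiating $e^{-\tau\hbar S}Xe^{\tau G}$, gives the second estimate.
\end{proof}

\begin{proof}[Proof of necessity in Theorem~\ref{thmmain}]
Let $\alpha>1$, so that $\epsilon=1$, and let the $W$-state be Hadamard. Choose $\Lambda$ so large that the projection $E$ of Lemma~\ref{lemmaneg} satisfies $E\le2W(\Sig)$. Lemma~\ref{lemmatest}, applied with $\varphi=-u$ and the small parameter $\eta h$, shows that $E\psi_\eta\equiv0$ locally uniformly in $\eta$. By~\eqref{psieta} and superposition,
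\beq \label{Ezero}
ET_-^*f\equiv0\qquad\text{for all past packets }f .
\eeq
The $K_j$ are trivially $1$-slow. We assume that they are all $s$-slow and prove that they are $(s+\delta/2)$-slow. By induction and Lemma~\ref{lemmacurv}, the future horizon is then slow. The past horizon follows by time reversal.

Fix $c>0$, $\eta\in(0,c/4]$ and a real $\chi_0\in C_0^\infty(\R^+)$. We choose $\chi(u)=\chi_0(u/\eta^2)$, so that $a_0=\chi_0$ on the horizon, and consider $r=e^{-i\eta w/h}\dot b$. Since $\dot b$ is $O(h)$ and $s$-slow, $r=hg+O(h^s)$ with a future packet $g$. Lemma~\ref{lemmacompare} provides a past packet $f$ with
\[ h\,T^*g=h\,T_-^*f+O(h^{s+1/2}),\qquad r':=T^*r-h\,T_-^*f=O(h^s). \]
In Lemma~\ref{lemmaneg}, we take $\chi_1=1$ on $\supp\chi_0$, $F=1$ on $[-2,-1]$ and $c/2\le L\le h^{-2}$. Let $\phi=T^*Qq$ with $\|q\|=1$. As $T$ is unitary,
\[ \la q,F(\omega/L)\,r\ra=\la\phi,T^*r\ra=\la E\phi,T^*r\ra+h\,\la(1-E)\phi,T_-^*f\ra+\la(1-E)\phi,r'\ra . \]
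We estimate the three terms in turn.

In the first term we express $T^*r$ by~\eqref{Spsieta}. Since $hH_-f_\eta$ is a past packet, its contribution is $O(h^\infty)$ by~\eqref{Ezero}. The same is true of $\la E\phi,S\psi_\eta\ra=\la S\phi,E\psi_\eta\ra$, because $\|S\phi\|=O(h^{-3})$. In the second term, \eqref{Ezero} allows us to drop $E$. The term then equals $h\la q,Q^*g\ra+O(h^{s+1/2})$, and $Q^*g\equiv0$ because $\chi_1g$ is a future packet. The third term is $O(h^{s+\delta})$ by Lemma~\ref{lemmaneg}.

Thus $F(\omega/L)r=O(h^{s+\delta})$ uniformly in $L$. Let $\Pi$ be the spectral projection of $\omega$ for $[-h^{-2},-c]$. Summing over $O(|\log h|)$ dyadic values of $L$ and shifting the frequency by $\eta$, we get $\Pi\dot b=O(h^{s+\delta/2})$. On the range of $\Pi$ we have $1+2\eta/\omega\ge\frac12$. Therefore~\eqref{bdot} yields
\beq \label{vander}
\sum_{j=1}^Nj\,z^j\;\Pi(K_j\chi_0)=O(h^{s+\delta/2}).
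\eeq
We use this for $N$ distinct values $\eta_1,\dots,\eta_N\in(0,c/4]$. For $\omega\le-c$, the corresponding multipliers are bounded and satisfy
\[ |z_k|\ge\tfrac34\,\eta_k,\qquad|z_k-z_l|=|\eta_k-\eta_l|\,\Big|1+\frac{\eta_k+\eta_l}\omega\Big|\ge\tfrac12\,|\eta_k-\eta_l| . \]
So the Vandermonde system~\eqref{vander} has a uniformly bounded inverse, and $\Pi(K_j\chi_0)=O(h^{s+\delta/2})$ for $j\le N$. The frequencies below $-h^{-2}$ are negligible by~\eqref{UV}. The positive frequencies obey the same bound because $K_j\chi_0$ is real. For $j>N$ we simply use $K_j=O(h^{s+1})$. This completes the induction.
\end{proof}

\section{Applications: The Critical Rate of Oscillation}
\begin{Corollary} \label{corsymbol}
Suppose that $\inf\Omega>0$ and that for some $\varrho>\frac12$ and all multi-indices $\beta$,
\[ |\partial^\beta\Omega|\le C_\beta\,(1+x)^{-\varrho|\beta|}. \]
Then the FP state and the thermal states are Hadamard for every self-adjoint extension of $\Sig$.
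\end{Corollary}
\begin{proof}
Definition~\ref{defAR} holds with $\alpha=\varrho$, and $\partial_V^l\kappa_j=O(V^{-\varrho l})$. Hence $\omega^l(\chi\kappa_j)=O(h^{l\min(2\varrho-1,1)})$ for all $l$, so that the $\kappa_j$ oscillate slowly. The same holds on the past horizon, and Theorem~\ref{thmmain}~(ii) applies.
\end{proof}

For static metrics, the criterion involves a single function. This shows that the exponent $\frac12$ above is optimal, even among small perturbations with arbitrarily fast polynomial decay.

\begin{Corollary} \label{corex}
For a static asymptotically Rindler metric, the horizons are slow if and only if $\Omega^2$ oscillates slowly as a function of $V=m^2\int_0^x\Omega^2$. For the metrics~\eqref{example}, $\Sig$ is essentially self-adjoint, and the FP state is Hadamard if and only if $\gamma<\frac12$. The same holds for each thermal state.
\end{Corollary}
\begin{proof}
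In the static case $\kappa_j=\mu^{(j)}/\mu$, so that
\[ \kappa_1=\tfrac12\,\partial_V(\mu^2),\qquad\kappa_{j+1}=\mu^2\,\partial_V\kappa_j+\kappa_1\kappa_j . \]
The first claim now follows from Lemma~\ref{lemmacurv}.

The metric~\eqref{example} has order $\alpha=n+1-\gamma>1$. If $\gamma<\frac12$, Corollary~\ref{corsymbol} applies with $\varrho=1-\gamma$. Let $\gamma\ge\frac12$, and put $f=\chi(w)(\Omega^2-1)$ with $\chi\ne0$. On the support of $f$ we have $x\sim h^{-2}$, so $\|f\|=O(h^{2n})$. Differentiating the cosine gives $\|\omega f\|\ge c_1h^{2n+1-2\gamma}\ge c_1h^{2n}$ for small $h$. If $\Omega^2$ oscillated slowly, then~\eqref{UV} would give $\|\omega f\|\le c\|f\|+O(h^\infty)$ for every $c>0$, a contradiction. Now apply Theorem~\ref{thmmain}~(i).
\end{proof}

\section{Higher-Dimensional Space-Times} \label{sechigher}
In higher dimensions, light rays can graze the bifurcation surface. We show that waves of positive frequency along such rays can have a negative expectation value of $\Sig$.

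\begin{Thm} \label{thmnogo}
Let $\scrM$ be a globally hyperbolic spin manifold of dimension at least three, foliated by smooth spacelike Cauchy surfaces of constant $t$. Let $\scrN\subset\{t=0\}$ be an open set which, near one of its boundary points $p$, is one side of a smooth hypersurface. Assume that its domain of dependence $\scrR$ satisfies~\eqref{L1}. If $\inf_{\lambda<0}W(\lambda)>0$, then the $W$-state of $\scrR$ is not Hadamard, for any self-adjoint extension of $\Sig$.
\end{Thm}
\noindent This covers the FP state and the thermal states. Condition~\eqref{L1} merely says that $\Sig$ is defined. It is automatic if $\scrR$ is relatively compact, for example a causal diamond.

\begin{proof}
Choose an orthonormal frame at $p$ in which $e_0$ is the future normal of the Cauchy surface and $e_1$ is the inner normal of $\partial\scrN$. Near $p$, the region $\scrR$ is bounded by the two null hypersurfaces issuing from $\partial\scrN$. Thus locally $\scrR=\{u>0,\,v>0\}$ with smooth functions satisfying $du=e^1-e^0$ and $dv=e^1+e^0$ at $p$.

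The matrices $i\gamma^1$ and $\gamma^0\gamma^2$ are commuting involutions, Hermitian with respect to $\la.,.\ra=\Sl.|\gamma^0.\Sr$, and $i\gamma^1$ has trace zero. So there are a unit spinor $\f$ and a sign $\varsigma$ with $i\gamma^1\f=\f$ and $\gamma^0\gamma^2\f=\varsigma\f$. Near $p$, we solve the eikonal equation with $d\varphi|_p=e^0+\varsigma e^2$ and put $k=\nabla\varphi$. We extend $\f$ to a solution of the transport equation $(2\nabla_k+\Box\varphi)\f=0$. Since $k(u)<0<k(v)$, there is a small $t_0>0$ such that the ray through $p$ lies outside $\overline\scrR$ for $0<|t|\le t_0$.

Let $f_0\in C_0^\infty(\scrN)$ be real, nonzero and supported within a small distance $d$ of $p$. Extend it to a function $f$ which is constant along the rays. Geometric optics for the wave operator $\Dir^2-m^2$ gives amplitudes $B_h=f\f+O(h)$, supported in $\supp f$, such that
\[ \Xi_h=h\,(\Dir+m)\big(e^{-i\varphi/h}B_h\big)=e^{-i\varphi/h}\big(\slashed kB_h+h\,(\Dir+m)B_h\big) \]
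solves the Dirac equation up to $O(h^\infty)$ for $|t|\le t_0$. As $\slashed k^2=0$,
\[ \Sl\Xi_h|\Xi_h\Sr=h\,\big(X(f^2)+qf^2\big)+O(h^2), \]
where $X^j=\re\Sl\slashed k\f\,|\,i\gamma^j\f\Sr$ and $q=2\re\Sl\slashed k\f\,|\,(\Dir+m)\f\Sr$ do not depend on $f$.

Let $\psi_h$ be the exact solution with the same Cauchy data. For $|t|\le t_0$ it differs from $\Xi_h$ by $O(h^\infty)$ in $L^2$. For small $d$, $\Xi_h$ vanishes on $\scrR\cap\{t=\pm t_0\}$. In $\scrR\cap\{t>t_0\}$, the wave $\psi_h$ coincides with the solution having the data $\one_\scrR\psi_h$ at $t=t_0$, and this solution has norm $O(h^\infty)$. Inserting it for $\phi$ in~\eqref{L1bound}, we see that the region $t>t_0$ contributes $O(h^\infty)$ to $(\psi_h|\Sig\psi_h)$. The region $t<-t_0$ is treated in the same way. Hence
\beq \label{expect}
(\psi_h|\Sig\psi_h)=h\int_\scrR\big(X(f^2)+qf^2\big)+O(h^2).
\eeq

At $p$ we have $\gamma^0\slashed k\f=2\f$, and so $X^j=2\re\la\f,i\gamma^j\f\ra$. In particular, $X^0=0$ and $X^1=2$. Near $p$, the field $X$ therefore points strictly into $\scrR$ on both null hypersurfaces. By the divergence theorem, the integral in~\eqref{expect} is at most
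\[ -c\int_{\partial\scrR}f^2+C\int_\scrR f^2, \]
where we use a fixed smooth density on each hypersurface. The rays in $\supp f$ are transversal to the boundary and stay in $\scrR$ for a time $O(d)$. So the second integral is at most $Cd$ times the first, and for small $d$ the integral in~\eqref{expect} is negative.

With $E=\one_{(-\infty,0)}(\Sig)$, we obtain for small $h$
\[ c'h\le-(\psi_h|\Sig\psi_h)\le\|E\psi_h\|\,\|\Sig\psi_h\| . \]
By~\eqref{L1bound}, $\|\Sig\psi_h\|$ is polynomially bounded in $1/h$. Hence $E\psi_h$ is not $O(h^\infty)$. Since $E\le CW(\Sig)$, Lemma~\ref{lemmatest} shows that the state is not Hadamard in any neighborhood of $\supp f_0$.
\end{proof}

We finally consider four-dimensional Rindler space-time $\{(t,x,x^2,x^3):|t|<x\}$ and set $\rho=\sqrt{x^2-t^2}$. Here~\eqref{L1} holds. Indeed, in the Fourier representation of $\psi\in\H^\infty$, the $\xi_1$-derivative of the phase is at least $xm^2/(2m^2+2|\xi|^2)$, so that $\psi=O(x^{-\infty})$ in the wedge. Let $H=i\partial_\tau$ be the generator of the boosts, and let
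\[ D_\perp=\gamma^0\gamma^1\big(\gamma^2\partial_2+\gamma^3\partial_3\big). \]
This operator is self-adjoint and commutes with $\gamma^0$, $\gamma^1$ and the boosts. Its square is $-\partial_2^2-\partial_3^2$.

\begin{Thm} \label{thm4d}
In four-dimensional Rindler space-time, $\Sig$ is essentially self-adjoint and
\beq \label{S4d}
\Sig=\frac{2mH-D_\perp}{2\pi\,(m^2+D_\perp^2)} .
\eeq
The FP state is Hadamard in an open set $U$ if and only if $U\subset\{\rho>\frac1{2m}\}$.
\end{Thm}
\noindent A formula of this type is given in~\cite[Theorem~13.2]{FMR}. Ours differs from it by the sign of $H$ noted above and by the positive factor $m(m^2+D_\perp^2)^{-1/2}$, so we include a derivation. Neither difference changes the region in which the state is Hadamard.

\begin{proof}
We take the Fourier transform in $x^2,x^3$ and restrict to an eigenspace of $D_\perp$. The Dirac equation becomes $i\partial_v\psi_R=z\psi_L$, $-i\partial_u\psi_L=\bar z\psi_R$ with $z=m+iD_\perp$. Changing the phase of $\psi_L$ reduces it to~\eqref{dirac} with $\mu=|z|$. Let
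\[ I_1=\int\overline{\phi_R}\psi_L\,du\,dv,\qquad I_2=\int\overline{\phi_L}\psi_R\,du\,dv . \]
Theorem~\ref{thmsa} gives $zI_1+\bar zI_2=2\la\phi,H\psi\ra$. Integrating $i\partial_v(\overline{\phi_R}\psi_R)$ and using Lemma~\ref{lemmatrace}, we get $zI_1-\bar zI_2=-i\la\phi,\psi\ra$. Solving for $I_1+I_2=2\pi\la\phi,\Sig\psi\ra$ proves~\eqref{S4d} on $\H^\infty$. This space is invariant under boosts and is thus a core for $H$. The right side of~\eqref{S4d} is an $H$-bounded real function of two commuting operators, so $\H^\infty$ is a core for it as well.

Let $\phi$ lie in the negative spectral subspace. Denote its frequency in $\tau$ by $\lambda$ and its transversal momentum by $\xi_\perp$. By~\eqref{S4d}, the Fourier transform of $\phi$ in $(\tau,x^2,x^3)$, taken in a boost invariant spin frame, is supported in the closed cone $\lambda\le|\xi_\perp|/(2m)$. The same inequality therefore holds on $\WF(\phi)$ (see~\cite[Lemma~8.1.7]{hormander}). On $N^+$, however, $\lambda>0$ and $\lambda\ge\rho\,|\xi_\perp|$. So $\WF(\phi)\subset N^-$ wherever $\rho>1/(2m)$. On the complementary spectral subspace we have $\lambda\ge-|\xi_\perp|/(2m)$, which gives the other half of~\eqref{had}.

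Conversely, an open set $U$ not contained in $\{\rho>1/(2m)\}$ contains a point with $\rho<1/(2m)$. By boost invariance we may assume that this point has $t=0$. We repeat the proof of Theorem~\ref{thmnogo} with $\varphi=t+\varsigma x^2$, constant $\f$, $t_0=1/m$, and $f_0$ supported in $U\cap\{x<1/(2m)\}$. Now $X=2\partial_x$ and $q=4m$, and the ray starting at $x$ stays in the wedge for $|t|<x$. The integral in~\eqref{expect} thus equals
\[ 4\int_\scrN(2mx-1)\,f_0^2\;<\;0 . \]
As before, it follows that the FP state is not Hadamard in $U$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{araki}
H.~Araki, \emph{On quasifree states of CAR and Bogoliubov automorphisms}, Publ. Res. Inst. Math. Sci. \textbf{6} (1970/71), 385--442.

\bibitem{BR}
R.~Bhatia and P.~Rosenthal, \emph{How and why to solve the operator equation $AX-XB=Y$}, Bull. London Math. Soc. \textbf{29} (1997), 1--21.

\bibitem{chernoff}
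P.R. Chernoff, \emph{Essential self-adjointness of powers of generators of hyperbolic equations}, J. Funct. Anal. \textbf{12} (1973), 401--414.

\bibitem{DM}
N.~Drago and S.~Murro, \emph{A new class of fermionic projectors: M{\o}ller operators and mass oscillation properties}, arXiv:1607.02909, Lett. Math. Phys. \textbf{107} (2017).

\bibitem{FL}
C.J. Fewster and B.~Lang, \emph{Pure quasifree states of the Dirac field from the fermionic projector}, arXiv:1408.1645, Class. Quantum Grav. \textbf{32} (2015), 095001.

\bibitem{RN}
F.~Finster and C.~Krpoun, \emph{The fermionic signature operator in the Reissner-Nordstr\"om geometry in horizon-penetrating coordinates}, arXiv:2605.30176 (2026).

\bibitem{hadamard}
F.~Finster, S.~Murro, and C.~R\"oken, \emph{The fermionic projector in a time-dependent external potential: Mass oscillation property and Hadamard states}, arXiv:1501.05522, J. Math. Phys. \textbf{57} (2016), 072303.

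\bibitem{FMR}
F.~Finster, S.~Murro, and C.~R\"oken, \emph{The fermionic signature operator and quantum states in Rindler space-time}, arXiv:1606.03882, J. Math. Anal. Appl. \textbf{454} (2017), 385--411.

\bibitem{finite}
F.~Finster and M.~Reintjes, \emph{A non-perturbative construction of the fermionic projector on globally hyperbolic manifolds I}, arXiv:1301.5420, Adv. Theor. Math. Phys. \textbf{19} (2015), 761--803.

\bibitem{infinite}
F.~Finster and M.~Reintjes, \emph{A non-perturbative construction of the fermionic projector on globally hyperbolic manifolds II}, arXiv:1312.7209, Adv. Theor. Math. Phys. \textbf{20} (2016), 1007--1048.

\bibitem{planewave}
F.~Finster and M.~Reintjes, \emph{The fermionic signature operator and Hadamard states in the presence of a plane electromagnetic wave}, arXiv:1609.04516, Ann. Henri Poincar\'e \textbf{18} (2017), 1671--1701.

\bibitem{symm}
F.~Finster and M.~Reintjes, \emph{The fermionic signature operator and space-time symmetries}, arXiv:1708.09643, Adv. Theor. Math. Phys. \textbf{22} (2018).

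\bibitem{schwarzschild}
F.~Finster and C.~R\"oken, \emph{The fermionic signature operator in the exterior Schwarzschild geometry}, arXiv:1812.02010, Ann. Henri Poincar\'e \textbf{20} (2019), 3389.

\bibitem{GHW}
C.~G\'erard, D.~H\"afner, and M.~Wrochna, \emph{The Unruh state for massless fermions on Kerr spacetime and its Hadamard property}, arXiv:2008.10995 (2020).

\bibitem{hormander}
L.~H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I}, second ed., Springer, Berlin, 1990.

\bibitem{nash}
J.~Nash, \emph{Continuity of solutions of parabolic and elliptic equations}, Amer. J. Math. \textbf{80} (1958), 931--954.

\bibitem{radzikowski}
M.J. Radzikowski, \emph{Micro-local approach to the Hadamard condition in quantum field theory on curved space-time}, Comm. Math. Phys. \textbf{179} (1996), 529--553.

\bibitem{RS}
M.~Reed and B.~Simon, \emph{Methods of Modern Mathematical Physics III: Scattering Theory}, Academic Press, New York, 1979.

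\bibitem{SV}
H.~Sahlmann and R.~Verch, \emph{Microlocal spectrum condition and Hadamard form for vector-valued quantum fields in curved spacetime}, Rev. Math. Phys. \textbf{13} (2001), 1203--1246.

\bibitem{treude}
J.-H. Treude, \emph{Decay in Outgoing Null Directions of Solutions of the Massive Dirac Equation in Certain Asymptotically Flat, Static Spacetimes}, Dissertation, Universit\"at Regensburg, 2015.

\end{thebibliography}

\end{document}
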